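\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\UConf}{\mathrm{UConf}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}

\title{On leftmost disks and the symmetric group action on disks in a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of Wawrykow's decomposition into induced $S_n$-representations of the rational homology of the space of $n$ labeled unit-diameter disks in a strip of width $2$. We cover the space according to which disk is furthest to the left. No three sets of this cover meet, and its Mayer--Vietoris sequence reduces the problem, by induction on $n$, to the homology of a complete graph with doubled edges. The proof needs no combinatorial model of the space, no discrete Morse theory, and no basis for homology.
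\end{abstract}

\maketitle

\section{Introduction}

Let $\Conf(n,w)$ be the space of arrangements of $n$ disjoint, labeled, open disks of diameter $1$ in the strip $\R\times[0,w]$. Recording the center of each disk, we have
\[
\Conf(n,w)=\Big\{(x_i,y_i)_{i=1}^n\in\big(\R\times[\tfrac12,w-\tfrac12]\big)^n\ \Big|\ (x_i-x_j)^2+(y_i-y_j)^2\ge1\text{ whenever }i\ne j\Big\}.
\]
Permuting the labels makes each homology group of this space a representation of $S_n$.

Alpert, Kahle, and MacPherson \cite{AKM} replaced $\Conf(n,w)$ with a finite cell complex and found the growth rates of its Betti numbers. For $w=2$, Alpert \cite{Alpert} applied discrete Morse theory to that complex to obtain a basis for homology and an FI$_{k+1}$-module structure on the $k^{\text{th}}$ homology groups. Alpert and Manin \cite{AM} gave bases for all widths, as well as a presentation of the homology in width $2$ as a twisted algebra. Starting from Alpert's results, Wawrykow determined the rational representations in width $2$.

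To state his theorem, let $\Std_m$ be the standard $(m-1)$-dimensional representation of $S_m$. Let $W_2$ be the trivial representation of $S_2$, and let $W_m=\bigwedge^2\Std_m$ for $m\ge3$.

\begin{thm}\label{main}
(Wawrykow \cite[Theorem 1.2]{W1}) For all $n,k\ge0$ there is an isomorphism of $S_n$-representations
\[
H_k\big(\Conf(n,2);\Q\big)\cong\bigoplus_{\substack{n_1,\dots,n_k\ge2\\ \sum n_j\le n}}\ \bigoplus_{\substack{a_1,\dots,a_{d+1}\ge0\\ \sum a_i=n-\sum n_j}}\Ind^{S_n}_{S_{n_1}\times\cdots\times S_{n_k}\times S_a}W_{n_1}\boxtimes\cdots\boxtimes W_{n_k}\boxtimes\Q .
\]
Here $d$ is the number of indices $j$ with $n_j=2$, and $S_a=S_{a_1}\times\cdots\times S_{a_{d+1}}$ acts trivially on $\Q$.
\end{thm}

Taking invariants computes the homology of the unordered space $\UConf(n,2)=\Conf(n,2)/S_n$.

\begin{cor}\label{unordered}
(\cite[Corollary 1.3]{W1}; see also \cite{AM}) The dimension of $H_k\big(\UConf(n,2);\Q\big)$ is $\binom{n-k}{k}$ if $n\ge2k$, and is $0$ otherwise.
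\end{cor}

The proof in \cite{W1} modifies Alpert's basis for $H_1$ by a double induction, which includes a character calculation for $S_6$. It then forms free FI$_d$-modules from products of the new classes and compares leading terms to show that they are independent and span. Wawrykow's later presentation of the rational homology for all widths \cite{W2} also proceeds by a change of basis, starting from that of \cite{AM}.

To prove Theorem \ref{main} we work with the configuration space itself. In a strip of width $2$, either one disk is leftmost or two disks tie, one on top of the other. These possibilities are the vertices and edges of a graph $\Gamma$, and they give a long exact sequence relating $n$ disks to $n-1$ and $n-2$ disks (Section \ref{topology}). The cycle space $U$ of $\Gamma$ is easy to decompose (Section \ref{algebra}). By induction, one of the maps in the sequence is a sum of copies of the boundary maps of such graphs, and this yields
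\[
H_k\big(\Conf(\bullet,2);\Q\big)\cong E\cdot U^k,
\]
where $E$ is the sequence of trivial representations and the product is induction (Section \ref{decomposing}). Multiplying out gives the theorem. The only outside results we use are the triangulability of semialgebraic sets, basic homology theory, and Maschke's theorem. Section \ref{cycles}, which is not needed for Theorem \ref{main}, realizes the summands as free FI$_{d+1}$-modules spanned by products of $1$-cycles, as in \cite{W1}.

Several ideas have precedents. Our cover is an analogue for disks of the arc resolution that Miller and Wilson \cite{MW} use for points in a manifold. The graph $\Gamma$ is the $1$-skeleton of the complex of injective words, and the map $\delta_k$ below is a differential in Putman's central stability complex \cite{Putman}. Our induction is a direct form of the familiar principle that vanishing of first FI-homology, in the sense of \cite{CE}, makes a rational FI-module free in the sense of \cite{CEF}. Hook representations play a similar role for the related no-$k$-equal spaces \cite{SW,GT}, whose homology can also be studied by pulling one point away from the others \cite{DT}.

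\section{$\Conf(n,2)$ and its leftmost disks}\label{topology}

In this section we cover the configuration space by copies, up to homotopy, of the space with one disk fewer, and we write down the Mayer--Vietoris sequence of the cover.

For a finite set $S$, let $X(S)$ be the space of configurations in the strip of width $2$ with disks labeled by $S$; thus $X(\emptyset)$ is a point. We abbreviate $H_k\big(X(S);\Q\big)$ to $H_k(S)$, which is zero for $k<0$. We write $S-i$ and $S-ij$ for $S\setminus\{i\}$ and $S\setminus\{i,j\}$.

\begin{defn}
For distinct $i,j\in S$, set
\[
X_i=\{x_i\le x_t\text{ for all }t\in S\}\subseteq X(S),\qquad X_{ij}=X_i\cap X_j\cap\{y_i>y_j\}.
\]
Let $p_i\colon X_i\to X(S-i)$ forget disk $i$, and let $p_{ij}\colon X_{ij}\to X(S-ij)$ forget disks $i$ and $j$. The \emph{insertion map} $\iota_i\colon X(S-i)\to X_i\subseteq X(S)$ adds disk $i$ with center $(\mu-1,1)$, where $\mu$ is the minimum of $0$ and the $x$-coordinates of the centers already present.
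\end{defn}

Two centers with the same $x$-coordinate must have heights $\frac12$ and $\frac32$. Hence no three of the $X_i$ meet, and $X_i\cap X_j$ is the disjoint union of the closed sets $X_{ij}$ and $X_{ji}$.

\begin{lem}\label{slide}
The maps $p_i$ and $p_{ij}$ are homotopy equivalences. When they are used to identify homology groups, the inclusions $X_i\subseteq X(S)$, $X_{ij}\subseteq X_i$, and $X_{ij}\subseteq X_j$ induce $\iota_i$, $\iota_j$, and $\iota_i$, respectively. Moreover, $\iota_i\iota_j=\iota_j\iota_i$ on homology.
\end{lem}

\begin{proof}
Clearly $p_i\iota_i$ is the identity. Given a point of $X_i$, slide disk $i$ one unit to the left; this brings it no closer to any other disk. Its center now lies in the convex set
\[
\{(x,y)\in\R\times[\tfrac12,\tfrac32]\mid x\le x_t-1\text{ for all }t\ne i\},
\]
in which it can move freely. Move it in a straight line to $(\mu-1,1)$. This is a homotopy from the identity of $X_i$ to $\iota_ip_i$, which proves both claims about $X_i$. The same argument, with the stacked pair moved horizontally to $x=\mu-1$, shows that $p_{ij}$ is a homotopy equivalence.

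After disk $i$ is removed from a point of $X_{ij}$, disk $j$ is leftmost. By the first paragraph applied to $S-i$, the restriction of $p_i$ to $X_{ij}$ is therefore homotopic to $\iota_jp_{ij}$. Likewise, the restriction of $p_j$ is homotopic to $\iota_ip_{ij}$. Finally, the inclusion $X_{ij}\subseteq X(S)$ factors through both $X_i$ and $X_j$, so it induces both $\iota_i\iota_j$ and $\iota_j\iota_i$.
\end{proof}

For disjoint sets $A$ and $B$, we may thus write $\iota_A\colon H_k(B)\to H_k(A\sqcup B)$ for the insertion of the disks of $A$ in any order.

\begin{prop}\label{MV}
For nonempty $S$ there is a long exact sequence, natural under bijections of $S$,
\[
\cdots\to\bigoplus_{(i,j)}H_k(S-ij)\xrightarrow{\delta_k}\bigoplus_iH_k(S-i)\xrightarrow{\epsilon_k}H_k(S)\xrightarrow{\Delta}\bigoplus_{(i,j)}H_{k-1}(S-ij)\xrightarrow{\delta_{k-1}}\cdots,
\]
where $(i,j)$ runs over ordered pairs of distinct labels. Writing $(i;z)$ and $(i,j;z)$ for a class $z$ in the indicated summand, we have
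\[
\epsilon_k(i;z)=\iota_iz,\qquad\delta_k(i,j;z)=(j;\iota_iz)-(i;\iota_jz).
\]
\end{prop}

\begin{proof}
Consider the sequence of singular chain complexes
\[
0\to\bigoplus_{(i,j)}C_*(X_{ij})\to\bigoplus_iC_*(X_i)\to\sum_iC_*(X_i)\to0,
\]
in which a simplex of $X_{ij}$ is sent to its copy in $X_j$ minus its copy in $X_i$, and the last sum is taken inside $C_*(X(S))$. The maps commute with relabeling. The sequence is exact, because a simplex lying in some $X_i$ either lies in no other, or lies in exactly one other $X_j$ and in exactly one of $X_{ij}$ and $X_{ji}$.

Given finitely many closed semialgebraic subsets of a Euclidean space, there is a locally finite triangulation of the Euclidean space in which each of them is a subcomplex \cite{Loj}. The $X_i$ therefore form a finite cover of $X(S)$ by subcomplexes, so the inclusion $\sum_iC_*(X_i)\subseteq C_*(X(S))$ is an isomorphism on homology. (This inclusion is equivariant whether or not the triangulation is.) Now pass to homology and apply Lemma \ref{slide}, noting that $p_i$ and $p_{ij}$ commute with relabeling.
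\end{proof}

\section{FB-modules and the graph $\Gamma$}\label{algebra}

In this section we fix notation for induced representations and compute the one representation that the proof requires.

\begin{defn}
An \emph{FB-module} $M$ is a functor from finite sets and bijections to $\Q$-vector spaces. Up to isomorphism, this is a sequence of $S_n$-representations $M(n)=M(\{1,\dots,n\})$. The \emph{product} of FB-modules is
\[
(M\cdot N)(S)=\bigoplus_{A\sqcup B=S}M(A)\otimes N(B),\qquad\text{so that}\qquad(M\cdot N)(n)=\bigoplus_{a+b=n}\Ind_{S_a\times S_b}^{S_n}M(a)\boxtimes N(b).
\]
\end{defn}

Up to isomorphism, the product is associative and commutative and distributes over direct sums. Its unit $\mathbf 1$ is $\Q$ on the empty set and zero elsewhere. Let $E$ be the constant FB-module $\Q$, and regard $W_m$ as an FB-module supported on sets of size $m$. Each $H_k$ is also an FB-module.

\begin{defn}
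For a finite set $A$, the graph $\Gamma(A)$ has a vertex $v_i$ for each $i\in A$ and an edge $e_{ij}$ from $v_i$ to $v_j$ for each ordered pair of distinct elements. Its rational chain complex is
\[
\partial\colon C_1(A)\to C_0(A),\qquad\partial e_{ij}=v_j-v_i,
\]
and we define the FB-module $U$ by $U(A)=\ker\partial$. In particular $U(\emptyset)=0$.
\end{defn}

\begin{lem}\label{graph}
$U\cong(W_2\cdot E)\oplus\bigoplus_{m\ge3}W_m$.
\end{lem}

\begin{proof}
Let $|A|=m\ge1$. The chains $e_{ij}+e_{ji}$ are cycles, and they span the permutation representation on the two-element subsets of $A$, which is $(W_2\cdot E)(A)$. The chains $\frac12(e_{ij}-e_{ji})$ span a complement in $C_1(A)$, which we identify with $\bigwedge^2C_0(A)$ by sending $\frac12(e_{ij}-e_{ji})$ to $v_i\wedge v_j$. On this complement $\partial(a\wedge b)=\sigma(a)b-\sigma(b)a$, where $\sigma$ is the sum of the coefficients. With $s=\sum_iv_i$ and $\Std_m=\ker\sigma$, we have
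\[
\textstyle\bigwedge^2C_0(A)=\bigwedge^2\Std_m\oplus\,(s\wedge\Std_m).
\]
The map $\partial$ vanishes on the first summand and is injective on the second, as $\partial(s\wedge b)=mb$. The first summand is $W_m$ if $m\ge3$ and is zero otherwise.
\end{proof}

\section{Decomposing $H_k\big(\Conf(n,2);\Q\big)$}\label{decomposing}

We now combine the two previous sections. For each $k$ and each $n\ge1$, use Maschke's theorem to choose an $S_n$-invariant complement $G_k(n)$ to $\im\epsilon_k$ in $H_k(n)$. Transporting along bijections and setting $G_k(\emptyset)=H_k(\emptyset)$, we obtain an FB-submodule $G_k\subseteq H_k$.

\begin{thm}\label{key}
For every $k$, the map $E\cdot G_k\to H_k$ given by the insertions $\iota_A$ is an isomorphism; that is,
\begin{equation}\label{free}
H_k(S)=\bigoplus_{A\sqcup B=S}\iota_AG_k(B),\quad\text{with each $\iota_A$ injective on }G_k(B).
\end{equation}
Moreover, $G_0\cong\mathbf 1$ and $G_k\cong U\cdot G_{k-1}$ for $k\ge1$. Consequently $H_k\cong E\cdot U^k$ for all $k\ge0$.
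\end{thm}

\begin{proof}
We prove \eqref{free} for all $k$ by induction on $|S|$. It is trivial for $S=\emptyset$, so let $S$ be nonempty. Applying \eqref{free} to the sets $S-i$ and $S-ij$ gives equivariant isomorphisms
\begin{align*}
\bigoplus_{A\sqcup B=S}C_0(A)\otimes G_k(B)&\cong\bigoplus_iH_k(S-i),&v_i\otimes g&\mapsto(i;\iota_{A-i}\,g),\\
\bigoplus_{A\sqcup B=S}C_1(A)\otimes G_k(B)&\cong\bigoplus_{(i,j)}H_k(S-ij),&e_{ij}\otimes g&\mapsto(i,j;\iota_{A-ij}\,g).
\end{align*}
In these terms the formulas of Proposition \ref{MV} read
\[
\delta_k(e_{ij}\otimes g)=(v_j-v_i)\otimes g,\qquad\epsilon_k(v_i\otimes g)=\iota_Ag.
\]
Thus $\delta_k$ is the direct sum of the maps $\partial\otimes\mathrm{id}$. Since $\Gamma(A)$ is connected when $A$ is nonempty,
\[
\coker\delta_k=\bigoplus_{A\sqcup B=S,\ A\ne\emptyset}G_k(B),\qquad\ker\delta_k=(U\cdot G_k)(S).
\]
By exactness, $\epsilon_k$ maps $\coker\delta_k$ isomorphically onto $\im\epsilon_k$, and it does so by $\iota_A$ on the summand indexed by $A$. The remaining term of \eqref{free}, with $A=\emptyset$, is the chosen complement $G_k(S)$. This completes the induction.

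Exactness also shows that, for nonempty $S$, the map $\Delta$ restricts to an equivariant isomorphism
\[
G_k(S)\cong\ker\delta_{k-1}=(U\cdot G_{k-1})(S).
\]
For $k=0$ the right side is zero, so $G_0\cong\mathbf 1$. For $k\ge1$ both $G_k$ and $U\cdot G_{k-1}$ vanish on the empty set, so $G_k\cong U\cdot G_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{key} and Lemma \ref{graph},
\[
H_k\cong E\cdot\Big((W_2\cdot E)\oplus\bigoplus_{m\ge3}W_m\Big)^k\cong\bigoplus_{n_1,\dots,n_k\ge2}W_{n_1}\cdots W_{n_k}\cdot E^{d+1},
\]
where $d$ counts the $n_j$ equal to $2$. Evaluate on $\{1,\dots,n\}$, letting $a_1,\dots,a_{d+1}$ be the numbers of labels assigned to the $d+1$ copies of $E$.
\end{proof}

\begin{exam}
Counting edges and vertices gives $\dim U(m)=(m-1)^2$ for $m\ge1$. So $H_1\big(\Conf(3,2);\Q\big)$ has dimension $3\cdot1+4=7$, and the Betti numbers of $\Conf(4,2)$ are $1$, $6\cdot1+4\cdot4+9=31$, and $\binom42=6$.
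\end{exam}

\begin{proof}[Proof of Corollary \ref{unordered}]
As $S_n$ acts freely, the transfer identifies $H_k\big(\UConf(n,2);\Q\big)$ with $H_k(n)^{S_n}$. For $m\ge3$ the representation $W_m\subseteq\bigwedge^2C_0(m)$ has no nonzero invariants, because the transposition $(i\,j)$ negates the coefficient of $v_i\wedge v_j$. By Frobenius reciprocity, a summand in Theorem \ref{main} contributes one dimension if all $n_j=2$, and nothing otherwise. It remains to count the solutions of $a_1+\cdots+a_{k+1}=n-2k$ in nonnegative integers. There are $\binom{n-k}{k}$ if $n\ge2k$, and none otherwise.
\end{proof}

\section{Cycles and free FI$_d$-modules}\label{cycles}

In this section we show that the complements $G_k$ can be chosen so that the decomposition is given by products of $1$-cycles.

For disjoint $A$ and $B$, translating a configuration on $A$ to the left of a configuration on $B$ defines the associative \emph{concatenation product} $u|z\in H_*(A\sqcup B)$ of classes $u\in H_*(A)$ and $z\in H_*(B)$. If $1_A\in H_0(A)$ is the class of a point, then $\iota_Az=1_A|z$.

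\begin{prop}\label{products}
For any choice of $G_1$, concatenation is an isomorphism $E\cdot G_1^{\,k}\to H_k$.
\end{prop}

\begin{proof}
For nonempty $A$, placing a configuration on $B$ to the right of one on $A$ does not change which disks are leftmost. Concatenating with a cycle $z$ therefore maps the chain sequence in the proof of Proposition \ref{MV} for $A$ to the one for $A\sqcup B$. Hence $\Delta(u|z)=\Delta(u)|z$, where $(i,j;y)|z$ means $(i,j;y|z)$.

Let $u\in G_1(A)$ have $\Delta u=\sum c_{ij}(i,j;1_{A-ij})$, so that $u$ corresponds to $c=\sum c_{ij}e_{ij}$ under $G_1\cong U$. For $g\in G_{k-1}(B)$ we get
\[
\Delta(u|g)=\sum c_{ij}(i,j;\iota_{A-ij}\,g)=c\otimes g.
\]
So the composite $G_1\cdot G_{k-1}\to H_k\to U\cdot G_{k-1}$ is an isomorphism. Its first map is then injective, with image an invariant complement to $\ker\Delta=\im\epsilon_k$. Taking this image as $G_k$ successively for $k=2,3,\dots$, we conclude by \eqref{free}.
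\end{proof}

Let $\omega_{ij}=\omega_{ji}\in H_1(\{i,j\})$ be the class of two touching disks making a full counterclockwise turn about their point of contact. This loop consists of one arc in $X_i$ and one in $X_j$, and $\Delta\omega_{ij}=e_{ij}+e_{ji}$. Thus $\Delta(\omega_{ij}|1_{A-ij})=e_{ij}+e_{ji}$ in $U(A)$. By the proof of Lemma \ref{graph}, we may take $G_1(A)$ to be the span of the classes $\omega_{ij}|1_{A-ij}$ together with, when $|A|\ge3$, an invariant lift of $W_{|A|}$.

With this choice, Proposition \ref{products} says that the summand $W_{n_1}\cdots W_{n_k}\cdot E^{d+1}$ of $H_k$ is spanned by concatenations of $k$ classes, taken in order from $W_{n_1},\dots,W_{n_k}$, with $d+1$ groups of stationary disks. One group is at the far left, and one follows each orbiting pair. Adding a disk to one of these groups makes the summand the free FI$_{d+1}$-module on $W_{n_1}\cdots W_{n_k}$, in the sense of \cite{Ramos}. Up to reflecting the strip, this is the form of the decomposition in \cite[Sections 5 and 6]{W1}.

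\begin{thebibliography}{AKM21}

\bibitem[Alp20]{Alpert}
H.~Alpert, \emph{Generalized representation stability for disks in a strip and no-$k$-equal spaces}, arXiv:2006.01240.

\bibitem[AKM21]{AKM}
H.~Alpert, M.~Kahle, and R.~MacPherson, \emph{Configuration spaces of disks in an infinite strip}, J. Appl. Comput. Topol. \textbf{5} (2021), 357--390.

\bibitem[AM24]{AM}
H.~Alpert and F.~Manin, \emph{Configuration spaces of disks in a strip, twisted algebras, persistence, and other stories}, Geom. Topol. \textbf{28} (2024), 641--699.

\bibitem[CE17]{CE}
T.~Church and J.~S. Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. \textbf{21} (2017), 2373--2418.

\bibitem[CEF15]{CEF}
T.~Church, J.~S. Ellenberg, and B.~Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. \textbf{164} (2015), 1833--1910.

\bibitem[DT15]{DT}
N.~Dobrinskaya and V.~Turchin, \emph{Homology of non-$k$-overlapping discs}, Homology Homotopy Appl. \textbf{17} (2015), 261--290.

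\bibitem[GT17]{GT}
K.~Grossnickle and V.~Turchin, \emph{Cycle index sum for non-$k$-equal configurations}, arXiv:1706.04664.

\bibitem[{\L}oj64]{Loj}
S.~{\L}ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{18} (1964), 449--474.

\bibitem[MW19]{MW}
J.~Miller and J.~C.~H. Wilson, \emph{Higher-order representation stability and ordered configuration spaces of manifolds}, Geom. Topol. \textbf{23} (2019), 2519--2591.

\bibitem[Put15]{Putman}
A.~Putman, \emph{Stability in the homology of congruence subgroups}, Invent. Math. \textbf{202} (2015), 987--1027.

\bibitem[Ram17]{Ramos}
E.~Ramos, \emph{Generalized representation stability and FI$_d$-modules}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4647--4660.

\bibitem[SW97]{SW}
S.~Sundaram and M.~Wachs, \emph{The homology representations of the $k$-equal partition lattice}, Trans. Amer. Math. Soc. \textbf{349} (1997), 935--954.

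\bibitem[Waw22]{W1}
N.~Wawrykow, \emph{On the symmetric group action on rigid disks on a strip}, arXiv:2201.00718.

\bibitem[Waw23]{W2}
N.~Wawrykow, \emph{Representation stability for disks in a strip}, arXiv:2301.04678.

\end{thebibliography}

\end{document}
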